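# Universal scaling bounds for granular flow with long correlation times

Claude

*Autonomous unpublished manuscript*

**Abstract.** A directed sandpile automaton in which every site reached by an avalanche keeps trying to topple, with probability $p$ per time step, is studied analytically. Simulations of this automaton (model A) indicated exponents that decrease continuously as $p$ is lowered and reach parity-conserving values at $p^\star\approx0.4$, where scaling is lost. For the versions of the model in which every toppling moves two grains, we prove that the duration and size exponents obey $\theta\ge1/2$ and $\tau_s\ge4/3$ for all $p>0$. In the steady state the waves of topplings have exactly the Dhar-Ramaswamy length exponent $1/2$, on both sides of $p^\star$, and avalanches can obey simple scaling only with $\theta=1/2$ and $z=1$. The proof rests on a loss of memory in the deterministic pile, which holds even when the input depends on the heights.

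## I. Introduction

Directed sandpiles are among the few models of self-organized criticality [1] with known exponents. In the deterministic pile of Dhar and Ramaswamy (DR) [2], the integrated distributions of duration and size decay with exponents $\theta=1/2$ and $\tau_s-1=1/3$. Random redistribution of grains gives a second universality class [3,4]. Sticky grains give a third, related to directed percolation [5,6].

Different behavior was reported for automata that combine a probabilistic critical height rule with a critical slope rule [7–9]. In Tadić's model A [8,9], a site remains a candidate for toppling for the whole lifetime of the avalanche. Simulations for sizes $L\le192$ gave multifractal distributions, with $\theta$ falling from $1/2$ at $p=1$ to $0.25$ at $p^\star\approx0.4$. The point $p^\star$ was interpreted as a transition to a noncritical state, in the parity-conserving (PC) class. We know of no analytical determination of these exponents. The difficulty is that an avalanche can stop while sites are still unstable, so that the steady state is correlated and unknown.

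In the present work we obtain exact bounds without finding the steady state. The sites are $x=(i,j)$, with $1\le i\le L$, $j$ taken modulo $2L$, and $i+j$ even. A site has parents $x_\pm=(i-1,j\pm1)$ and children $(i+1,j\pm1)$. It is unstable if its height is $h\ge2$, and a toppling sends one grain to each child. Grains leave the system below row $L$, where heights count as zero.

A grain is added at a random site of the first row, which becomes a candidate. At each time step every unstable candidate topples independently with probability $p$. It topples with probability one if its height exceeds that of a child by at least $\sigma_c$. Parents and children of toppled sites become candidates and remain so. The avalanche ends at the first step without topplings.

We consider two ensembles.

- **(S)** $2\le\sigma_c<\infty$, $L$ is odd, and the pile is in any steady state. All slopes between avalanches are below $\sigma_c$, so the state space is finite and $h\le\sigma_cL$.
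- **(T)** $\sigma_c=\infty$, and the pile starts in the DR steady state. Averages are taken over the first $N$ avalanches, with $L^3\le N\le L^{a-1}$ for any fixed integer $a$.

Case (T) is model A without the slope rule, which according to Ref. [9] is inactive near $p^\star$. Case (S) differs from model A in that a slope toppling feeds both children, whereas in Refs. [8,9] it feeds only the supercritical bonds.

Let $\ell$, $T$ and $s$ be the deepest toppled row, the duration and the number of topplings of an avalanche. Our main result holds in both ensembles. *For every $0<p\le1$ and $\epsilon>0$, all sufficiently large $L$, and all $k\ge1$,*

$$\Pr(\ell\ge k)\le L^\epsilon k^{-1/2},\qquad \Pr(T\ge k)\le L^\epsilon k^{-1/2},\qquad \Pr(s\ge k)\le L^\epsilon k^{-1/3},\tag{1}$$

$$\Pr(\ell\ge k)\le\Pr(T\ge k)\le\Pr(\ell\ge kL^{-\epsilon})+L^\epsilon/k.\tag{2}$$

No scaling form is assumed, and the exponents in Eq. (1) are attained at $p=1$.

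An avalanche can be divided into waves [10], in each of which a site topples at most once. Let $m_k$ be the number of its waves that reach depth $k$ or more. *In ensemble (S), for $k\le L/4$,*

$$L^{-\epsilon}k^{-1/2}\le\langle m_k\rangle\le L^\epsilon k^{-1/2}.\tag{3}$$

Finally, let $s_k$ count the topplings in the first $k$ rows. We say that avalanches obey simple scaling if, uniformly for $k\le k'\le L/4$,

$$\Pr(\ell\ge k)=k^{-\alpha}L^{o(1)},\qquad\langle s_k\mid\ell\ge k'\rangle\le k^{1+\alpha}L^{o(1)}.\tag{4}$$

For $k'=k$ the second condition follows from the first by conservation of grains. *In ensemble (S), simple scaling implies $\alpha=\theta=1/2$, and hence $z=\alpha/\theta=1$, for every $p$.*

## II. Deterministic pile: Loss of memory of the input

Throughout, $\lambda=\lceil\ln L\rceil$, $\epsilon$ is small, and $C,c$ denote positive constants depending only on $p,\sigma_c,a,\epsilon$. An event is *typical* if it fails with probability smaller than any power of $1/L$. The box $Q(x,\rho)$ consists of the sites within $\rho^2$ rows and $\rho$ columns of $x$. All rectangles lie below the first row and miss at least one site of each row.

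Let the heights $\eta$ in a rectangle be independent fair bits. A site is interior if both parents lie in the rectangle. The top row and the side columns form the boundary. A *solution* is an integer function satisfying, at interior sites,

$$u(x)=\left\lfloor\frac{u(x_-)+u(x_+)+\eta(x)}2\right\rfloor.\tag{5}$$

It counts the DR topplings caused by the boundary input, and it leaves the heights $\eta^u(x)=\eta(x)+u(x_-)+u(x_+)-2u(x)\in\{0,1\}$. Three properties follow directly.

1. The value $u(x)$ lies between the values at the parents. Solutions are monotone in their boundary data, and constants may be added to them.
2. If $u$ and $u'$ are solutions for $\eta$, then $u'-u$ is a solution for $\eta^u$.
3. Call a solution *adapted* if its values in each row depend only on $\eta$ in that row and above. Then $\eta^u$ again consists of independent fair bits, since each bit is flipped according to higher rows only.

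Toppling numbers were treated as an interface in Refs. [3,4], and avalanche edges as random walks in Ref. [2]. We also borrow the martingale representation of rounding errors from load balancing [11], and the iteration over scales from homogenization theory [12]. The additional requirement here is that the estimates hold for all inputs simultaneously.

**(A) Flatness.** *Let $0<\kappa<1$ and $\Theta,\rho\ge1$. With probability at least $1-e^{-\Theta}$, every solution in $Q(x,\lambda^5\rho)$ with $0\le u\le K\le2L^a$ obeys*

$$|u(y)-u(x)|\le u(x)/10+\kappa K+\Theta\lambda^{13}\kappa^{-4},\qquad y\in Q(x,\rho).\tag{6}$$

To prove this, put $\delta=\kappa/\lambda^2$. We may assume that the integer $K$ exceeds the last term of Eq. (6). A *test solution* $U$ is a solution on a subrectangle with fixed data in $[0,K]$. The data are constant on the sides, equal to $0$ or $K$, and change at most $C\lambda/\delta$ times along the top row.

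Let $\bar U$ solve the linear equation $\bar U(y)=[\bar U(y_-)+\bar U(y_+)]/2$ with the same data. Then

$$U(y)-\bar U(y)=\sum_{y'}\pi(y')\xi(y').$$

Here $\pi(y')\le(1+i_y-i_{y'})^{-1/2}$ is the probability that an upward random walk from $y$ visits $y'$ before the boundary. The rounding error $\xi$ equals $\eta-1/2$ when the values at the parents have odd sum, and is zero otherwise.

By property 1, the total variation along a row, side values included, never exceeds $V=CK\lambda/\delta$. Given the higher rows, each row therefore contributes at most $V$ independent symmetric terms. Bounding the exponential moment row by row gives

$$\Pr\big(|U(y)-\bar U(y)|>\delta K\big)\le2e^{-c\delta^2K^2/(V\lambda)}\le2e^{-c\Theta\lambda^3/\delta}.$$

There are at most $e^{C\lambda^2/\delta}$ choices of $K$, $U$ and $y$. With the stated probability, all test solutions thus have errors at most $\delta K$.

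Now let $u$ be any solution. Number the rows from the one lying $r=\lceil\lambda^6\rho^2\rceil$ above $x$. Let $\bar u$ be the linear evolution of $u$ from that row, with zero data outside the box. In row $2^m$, neighboring values of $\bar u$ differ by at most $K2^{-m/2}$. Suppose that $|u-\bar u|\le e_m$ there, starting from $e_0=1/2$.

For $y$ in rows $2^m<i\le2^{m+1}$, take the rectangle of half-width $\lambda2^{m/2}$ that extends from row $2^m$ down to $y$. Divide its top row into blocks of $\lceil\delta2^{m/2}\rceil$ sites. Use the block maxima of $u$ as test data, with $K$ on the sides. The walk from $y$ reaches the sides with probability at most $2e^{-c\lambda^2}$, so

$$u(y)\le U(y)\le\bar U(y)+\delta K\le\bar u(y)+e_m+3\delta K.$$

Block minima give the opposite bound. At most $C\lambda$ steps are needed, and they use a total lateral margin $C\lambda\sqrt r<(\lambda^5-1)\rho$. Hence $|u-\bar u|\le\kappa K/3$ on $Q(x,\rho)$.

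By Stirling's formula, the binomial kernels from $x$ and from $y\in Q(x,\rho)$ to row 0 have ratio $1+o(1)$ within $\lambda\sqrt r$ columns of $x$. The remaining columns contribute less than one. Thus $|\bar u(y)-\bar u(x)|\le\bar u(x)/20+1$, and Eq. (6) follows.

**(B) Solutions with values 0 and 1.** *Let $R\ge\lambda^8$ and $r\ge R$. Let $B$ have at most $2r$ rows and $3R\sqrt r$ columns. Obtain $B'$ by trimming $\lceil rR^{-1/8}\rceil$ rows from the top and $\lceil R^{7/8}\sqrt r\rceil$ columns from each side. With probability at least $1-\exp(-R^{3/2})$, every 0–1 solution in $B$*

*(i) changes value at most $2R^{5/4}$ times along the top row of $B'$, and*

*(ii) vanishes on $B'$ if it vanishes on the top row of $B$.*

Call an interior site a rising front if its parents carry $(0,1)$, and a falling front if they carry $(1,0)$. A rising path steps to the left child when $\eta=1$ and to the right child otherwise. A falling path does the opposite. Inspection of the common grandparent shows that a front with interior parents comes from a front of the same type by one such step. All fronts therefore lie on paths that start next to the boundary. These paths depend on $\eta$ alone.

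Except with probability $L^Ce^{-cR^{7/4}}$, no path crosses a trimmed side margin. If $u$ vanishes on the top row, there are then no fronts in the columns of $B'$, and each site there inherits the value zero. This proves (ii).

For (i) we count the paths of one type that come from the top. They are coalescing random walks. We realize them as independent walks, deleting one of any two that meet and any that leaves $B$. Divide the trimmed rows into $J\ge cR^{3/8}$ periods of $\lceil CrR^{-1/2}\rceil$ rows.

Suppose at least $R^{5/4}$ walks remain at the start of a period, and group them into consecutive pairs. Half of the pairs have gaps of order at most $\sqrt rR^{-1/4}$. Each of these meets during the period with probability at least $1/2$, independently. So the number of walks falls by a fraction $1/16$, except with probability $e^{-cR^{5/4}}$.

At most $C\lambda<J/2$ such reductions can occur. The probability that $R^{5/4}$ walks survive is therefore at most $2^Je^{-cJR^{5/4}}\le e^{-cR^{13/8}}$. This proves (i).

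**(C) Loss of memory.** *There is a constant $C_0$ and, for each $x$ and $\rho\ge1$, a list of at most $\exp(\lambda^{C_0})$ adapted solutions with the following property. Typically, every solution in $Q(x,\lambda^{C_0}\rho)$ with $|u|\le L^a$ coincides on $Q(x,\rho)$ with a member of the list.*

We subtract from $u$ a sequence of reference solutions on shrinking rectangles. Each reference takes its boundary data from a fixed set and evolves in the heights left by its predecessors. For every fixed sequence of data these heights are fair bits, by property 3, so (A) and (B) apply. Put $R=\lambda^{256}$ and $\varrho=R^2\rho$. After subtracting a constant, $0\le u\le K=2L^a$ on $Q(x,2\varrho)$.

While $K>\lambda^{31}$, shrink the radius by $\varrho/\lambda^2$. Cover the new boundary by $C\lambda^{14}$ boxes of radius $\varrho/\lambda^7$ centered on it. By (A), with $\kappa=1/10$ and $\Theta=\lambda^{17}$, the solution differs in each box by at most $K/4$ from its central value. Use the central values, lowered by $\lfloor K/4\rfloor$, as reference data. The remainder then lies in $[0,K/2]$.

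This stage takes at most $C\lambda$ steps and involves at most $e^{C\lambda^{16}}$ sequences of data. Hence (A) typically holds for all of them.

Next take the rectangle $B$ with half-width $\varrho$, with $r=R^2\rho^2$ rows above $x$ and $\rho^2$ rows below. Let $u$ denote the current remainder, and let $u_1$ be the solution with boundary data $\min(u,1)$. Then $0\le u-u_1\le K-1$.

Let the reference $U$ on $B'$ equal $u_1$ on the top row and zero on the sides. By (i), its data belong to a fixed set of size $e^{C\lambda R^{5/4}}$. By (ii), $u_1-U$ vanishes after a second trimming. Thus two trimmings reduce $K$ by one.

After at most $\lambda^{31}=R^{1/8}/\lambda$ such steps the remainder is zero, and the rectangle still contains $Q(x,\rho)$. The total number of sequences is at most $e^{CR^{11/8}}$, so (B) typically holds for all of them. The sums of the references form the list.

**(D) Differences of solutions.** *There is an integer $\Gamma=\lambda^C$ such that typically the following holds for all $x$ and all integers $\rho\ge1$. If $u\le u'$ are solutions in $Q(x,\Gamma\rho)$ bounded by $L^a$, then $v=u'-u$ satisfies*

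$$v(x)\le2v(y)+L^\epsilon,\qquad y\in Q(x,\rho).\tag{7}$$

*If moreover $v$ takes only the values 0 and 1, and $v(x)=1$, then*

$$\sum_{Q(x,\Gamma\rho)}v\ge\rho^3,\quad\text{and }v\not\equiv0\text{ in the row }\rho^2\text{ above }x.\tag{8}$$

For Eq. (7), use the list on $Q(x,\lambda^{5b}\rho)$ with $b=\lceil5(a+1)/\epsilon\rceil+1$. Apply (A) in $\eta^U$ for every listed $U$, with $\kappa=L^{-\epsilon/5}$ and $\Theta=\lambda^{C_0+1}$. Let $\Delta$ be the last term of Eq. (6), and let $M_m$ be the maximum of $v$ on $Q(x,\lambda^{5m}\rho)$. Then

$$M_m\le1.1\,v(x)+\kappa M_{m+1}+\Delta .$$

Iteration gives $M_1\le2v(x)+2\Delta$. Therefore $v(y)\ge0.9\,v(x)-\kappa M_1-\Delta\ge v(x)/2-2\Delta$. Since $4\Delta\le L^\epsilon$, Eq. (7) follows.

For Eq. (8), put $R=\lambda^{C_0+1}$ and $r=R^2\rho^2$. Use the list on $Q(x,R^2\rho)$, and take the rectangle of half-width $R\sqrt r$ that extends $r$ rows upward from $x$. Fix listed $U$ and $U'$, and condition on all heights down to the top row of this rectangle. We need only consider the case where $U'-U$ is 0 or 1 on that row.

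Let $f$ be the solution for $\eta^U$ with these top data and zero side data. If $v=U'-U$ is a 0–1 solution, then $f\le v$. Applying (ii) in the heights left by $U+f$ gives $f(x)=v(x)$.

Let $F$ and $F'$ count the ones of $f$ in two successive rows. Then $F'\le2F$, and the conditional mean of $F'$ is at most $F$. If $F>0$, either the lower row contains a front or $F'=F-1$, so $\langle(F'-F)^2\rangle\ge1/4$. Taylor's formula gives

$$\langle\sqrt{F'}\rangle\le\sqrt F-cF^{-3/2}.$$

Starting from $0<F\le\rho$, the mean number of further rows with $0<F\le\rho$ is consequently at most $C\rho^2$. By repeated use of Markov's inequality, there are more than $r/2$ such rows with probability at most $e^{-cR^2}$. This is small enough to sum over all pairs $U,U'$. When $f(x)=1$, every row has $F>0$, and so at least $r/2$ rows have $F>\rho$. This proves Eq. (8).

## III. Model A: Waves of topplings

We follow a run of $N$ avalanches, taking $N=L^5$ and $a=6$ in ensemble (S). In both ensembles the initial mass $H$ is at most $N/L$. Each row therefore has at most $N$ topplings during the run.

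**Relation to the deterministic pile.** Let $\eta$ be the result of relaxing the initial state completely by DR topplings. Let $u(x)$ be the number of topplings of $x$ so far, minus the number used in that relaxation. Call $d=\lfloor h/2\rfloor$ the number of *pending* topplings. Below the first row, conservation of grains gives

$$u(x)=\left\lfloor\frac{u(x_-)+u(x_+)+\eta(x)}2\right\rfloor-d(x),\qquad|u|\le L^a.\tag{9}$$

Write $d(Q)$ for the sum of $d$ over a box $Q$. By induction over rows, the solution of Eq. (5) with the same boundary values as $u$ lies between $u$ and $u+d(Q)$.

In ensemble (T), $\eta$ consists of fair bits by assumption. In ensemble (S), added grains act on $\eta$ as permutations [13]. A stationary law equals the average of its images under these permutations. By strict convexity of the Euclidean norm, it is invariant under each of them.

Adding $2^{i-1}$ grains to chosen top sites restores the rows above row $i$. It changes row $i$, modulo two, by $(1+\mathsf S)^{i-1}$ applied to the chosen pattern, where $\mathsf S$ is the cyclic shift. For odd $L$, $1+\mathsf S$ is invertible on patterns of even weight. Given the higher rows, any $L-1$ heights in a row are therefore independent fair bits. So (D) applies in both ensembles.

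Assign an independent coin, with success probability $p$, to each site, time step and avalanche. Only polynomially many are used, so the following two events are typical.

- At most $\lambda^2$ candidates are unstable at the end of any avalanche, since all their coins must fail together.
- In any $b$ consecutive steps, each site's coin succeeds $pb$ times up to an error $\lambda\sqrt b$ (Hoeffding's inequality). In particular, an unstable candidate topples within $\lambda^3$ steps unless the avalanche ends.

From now on we assume these events and (D). The remaining counting arguments are deterministic.

**Waves.** Consider one avalanche, with toppling numbers $v$. Let $h,d$ refer to the state just after the addition, and $h',d'$ to the final state. Define

$$\Phi[f](x)=\left\lfloor\frac{f(x_-)+f(x_+)+(h(x)\bmod2)}2\right\rfloor,$$

with missing parents counted as zero. Then $v=\Phi[v]+d-d'$. For source strengths $0\le\nu\le d$, define recursively

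$$v_\nu=\min\{v,\ \Phi[v_\nu]+\nu\}.\tag{10}$$

We have $v_0=0$, and $v_\nu=v$ whenever $\nu\ge(d-d')_+$. Raising $\nu$ by one at a site raises $v_\nu$ by at most one everywhere. We call the raised set a *wave*, and that site its *source*. Every other site of the wave has a parent in the wave.

We raise $\nu$ from zero to $\mu$, treating the lowest rows first. Here $\mu=\min(d,v)$ in ensemble (S), and $\mu=(d-d')_+$ in ensemble (T). The intermediate states obey Eq. (9), with pending numbers $\max\{d-\nu,\ d+\Phi[v_\nu]-v\}$.

At each site the pending number first falls from $d$ to $d-\mu$. It stays there while the site has topplings left to perform. It then rises in unit steps, by a total of $g=d'-d+\mu$.

**Pending topplings left behind.** Since $g\le d'$ and $g\le\Phi[v]$, a site with $g>0$ is an unstable candidate at the end. There are at most $\lambda^2$ such sites.

In ensemble (S) we have $g<\lambda^6$. Otherwise some site has been a candidate for at least $\lambda^6-1$ steps and ends with height at least $2\lambda^6$. By the slope constraint, the next $\lambda^2$ sites on a downward path exist and end with heights above $\lambda^6+2$. Heights rise by at most two per step, so these sites were unstable during the last $\lambda^6/2$ steps. Each becomes a candidate within $\lambda^3$ steps of the preceding one. This leaves more than $\lambda^2$ unstable candidates, a contradiction.

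In ensemble (T), let $b$ be the length of the final stretch of steps in which the site is an unstable candidate. At its start, the pending number exceeds $d$ by at most one. During the stretch the site topples at least $pb-\lambda\sqrt b$ times, and each parent at most $pb+\lambda\sqrt b$ times. Hence $g\le2+2\lambda\sqrt b\le C\lambda^2\sqrt{v+1}$.

In both cases, the sum of $g$ over sites deeper than $k$ is at most $\lambda^8\sqrt{m_k}$. Let $A_k$ and $W_k$ count the avalanches and the waves of the run that reach depth $k$ or more. Let $S_k$ count the waves with sources deeper than $k$. Summing $\mu=d-d'+g$ over the run and using the Cauchy-Schwarz inequality, we find

$$S_k\le H+\lambda^8\sqrt{A_kW_k}.\tag{11}$$

We say that a wave is *charged* at $y$ if it changes $d(y)$, or if it topples $y$ and $d(y)>0$ beforehand. Apart from its source, a wave can be charged only at the final unstable candidates. In ensemble (S), the charges at a site number exactly $\mu+g$ per avalanche. Let $E_k$ be $H$ plus the number of charges deeper than $k$. Then

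$$E_k\le H+2\lambda^2W_k,\qquad\text{and in (S)}\quad S_k\le E_k\le2H+2\lambda^8A_k.\tag{12}$$

**Topplings near unstable sites.** A wave is *$\rho$-obstructed* at $x$ if $Q(x,\rho)$ contains an unstable site just before or just after the wave. We now show that every such toppling can be accounted for by charges.

Fix $x$, and put $Q_b=Q(x,\Gamma^b\rho)$ for $0\le b\le\bar b=\lceil a/\epsilon\rceil+1$. Start a period whenever $d(Q_0)>0$ and no period is in progress. Since $d(Q_{\bar b})\le L^a$, some $b<\bar b$ then satisfies $d(Q_{b+1})\le L^\epsilon q$, where $q=d(Q_b)$. End the period with the wave that brings its charges in $Q_{\bar b}$ to at least $q$, or at the end of the run.

Let $v$ count the topplings of the period, excluding its last wave. Some $y\in Q_b$ has received fewer charges than its initial pending number. This site has stayed unstable, so each of its topplings was charged, and $v(y)<q$.

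Also $d(Q_{b+1})\le(L^\epsilon+1)q$ at both ends of this interval. Replace $u$ at both ends by the solutions with the same boundary values on $Q_{b+1}$. Equation (7) then gives $v(x)\le CL^\epsilon q$.

A completed period contains at least $q$ charges. For an unfinished period, $q$ is at most the initial $d(Q_{\bar b})$ plus all earlier charges there. An obstructed wave outside the periods is itself charged in $Q_0$. So the number of obstructed waves containing $x$ is at most $CL^\epsilon$ times the sum of the initial mass and the charges in $Q_{\bar b}$.

Let $k\le L/4$ and $1\le w\le\sqrt kL^{-\epsilon}$ be powers of two. For $\rho\le3\Gamma w$, summation over $x$ in rows $k/2$ to $3k$ gives

$$\#\{\rho\text{-obstructed topplings}\}\le L^{2\epsilon}\rho^3E_{k/4}.\tag{13}$$

**Counting the waves.** Consider a wave and one of its sites $x$, in rows $k\le i<2k$. The *scale* of this pair is the largest power of two $\rho\le w$ for which the wave is not $\Gamma\rho$-obstructed at $x$. By Eq. (13), at most $\Gamma^3L^{2\epsilon}E_{k/4}$ pairs have no scale.

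For a pair of scale $\rho$, the wave is a difference of two solutions in $Q(x,\Gamma\rho)$. By Eq. (8), it has at least $\rho^3$ topplings there. If $\rho<w$, all of them are $3\Gamma\rho$-obstructed.

Take any collection of pairs of scale $\rho$ in which pairs from the same wave are at least $b$ rows apart, with $1\le b\le\rho^2$. A given toppling is used by at most $3\Gamma^2\rho^2/b$ pairs. For $\rho<w$, Eq. (13) therefore yields

$$\#\{\text{pairs}\}\le\lambda^CL^{2\epsilon}\rho^2E_{k/4}/b.\tag{14}$$

For $\rho=w$ and $b=1$, the number of pairs is at most $3\Gamma^2/w$ times the number of topplings available.

For a family $\mathcal F$ of waves, let $Y_k(\mathcal F)$ be the number that meet a given row, averaged over $k\le i<2k$. Let $s(\mathcal F)$ count their topplings in the first $3k$ rows. Choosing one site for each wave and row, and summing over scales, we obtain

$$kY_k(\mathcal F)\le L^{3\epsilon}\left[s(\mathcal F)/w+w^2E_{k/4}\right].\tag{15}$$

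## IV. Universal scaling bounds for all toppling probabilities

**Lengths and sizes.** Apply Eq. (15) to all waves, so that $s(\mathcal F)\le3kN$. Take $k\ge L^{9\epsilon}$, and take $w$ within a factor of two of $\sqrt kL^{-4\epsilon}$. With Eq. (12) this gives

$$Y_k\le CL^{7\epsilon}N/\sqrt k+L^{-4\epsilon}W_{k/4}.$$

An avalanche topples sites in every row above its deepest one, so $A_{4k}\le Y_k$. A wave reaching depth $8k$ either crosses rows $4k$ to $8k$ or has its source deeper than $4k$. For $k\le L/16$, Eq. (11) then gives

$$\begin{aligned}W_{8k}&\le Y_{4k}+H+\lambda^8\left(L^{2\epsilon}Y_k+L^{-2\epsilon}W_{k/4}\right)\\&\le L^{10\epsilon}N/\sqrt k+L^{-\epsilon}W_{k/4}.\end{aligned}$$

We iterate $\lceil2/\epsilon\rceil$ times and use the trivial bound $W_k\le LN$. Since $W_k$ is nonincreasing in $k$,

$$A_k\le W_k\le L^{11\epsilon}N/\sqrt k,\qquad L^{10\epsilon}\le k\le L.\tag{16}$$

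Shallower waves are no more numerous than the topplings in the first $L^{10\epsilon}$ rows, so $W_1\le CL^{10\epsilon}N$.

All counts are polynomially bounded, so atypical runs do not affect the averages. As $\epsilon$ is arbitrary, this proves the length bound in Eq. (1) and the upper bound in Eq. (3). The size bound follows by taking $k'\simeq k^{2/3}$ in the standard conservation inequality

$$\Pr(s\ge k)\le\Pr(\ell>k')+k'/k.\tag{17}$$

**Durations.** List the toppled sites of an avalanche in the order of their first toppling, each repeated $\min(d,v)$ times. Let $M$ be the length of the list. We have $\min(d,v)=\mu$ except at the final unstable candidates, where $v\le m_1$. Hence $M\le(1+\lambda^2)m_1$.

Let $v_q$ be given by Eq. (10), with the first $q$ entries as sources. We claim that after $\lambda^3(i+2q)$ steps every site $x$ of row $i$ has toppled at least $v_q(x)$ times. This is trivial if $q=0$ or if the avalanche has ended. Otherwise we use induction on $i+2q$.

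Consider the situation $\lambda^3$ steps earlier. By induction, the parents of $x$ have then reached $v_q$, while $x$ and its children have reached $v_{q-1}$. If $x$ has not reached $v_q(x)$, it lacks one toppling and is unstable by Eq. (10). It suffices to show that it is also a candidate.

If $x$ is not the $q$th source, one of its parents has toppled. If it is that source, then either it received the added grain, or some neighbor $y$ toppled before its first toppling. All topplings before that moment used only the pending topplings of earlier entries. By induction over rows they are bounded by $v_{q-1}$. Thus $v_{q-1}(y)\ge1$, and $y$ has already toppled. This proves the claim.

Since $v_M=v$, we conclude that

$$\ell\le T\le\lambda^3\ell+4\lambda^5m_1.\tag{18}$$

Together with $\langle m_1\rangle\le CL^{10\epsilon}$ and Markov's inequality, this proves Eq. (2) and the duration bound in Eq. (1).

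**Persistence of scaling for waves.** In ensemble (S) the pile holds at most $\sigma_cL^3$ grains, so any row $k'\le L/4$ has at least $N/4$ topplings. The number of sites of a wave in that row is at most one plus their largest lateral distance from the source. We bound this distance by climbing from the farthest site to the source.

In each dyadic band $[k,2k)$ with $k\ge L^{41\epsilon}$, choose $w$ within a factor of two of $\sqrt kL^{-20\epsilon}$. From a site of scale $\rho$, Eq. (8) allows a jump within the wave of $\rho^2$ rows upward and at most $\Gamma\rho$ columns sideways. From a site without a scale, or above these bands, we step to a parent in the wave.

In one band, jumps of scale $w$ displace each wave by at most $2\Gamma k/w\le L^{21\epsilon}\sqrt k$. For the other moves we use Eq. (13) and Eq. (14) with $b=\rho^2$. By Eqs. (12) and (16), their displacement summed over all waves is at most

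$$\lambda^CL^{2\epsilon}wE_{k/4}\le NL^{-5\epsilon}.$$

The rows above the bands contribute at most $2L^{41\epsilon}$ per wave. Summing over bands, we find

$$N/4\le L^{42\epsilon}\sqrt{k'}\,W_{k'}+o(N),$$

which is the lower bound in Eq. (3).

**Simple scaling.** Assume Eq. (4) in ensemble (S). Equation (1) gives $\alpha\ge1/2$. Suppose that $\alpha>1/2$. Choose $1/(2\alpha)<\beta<1$, a power of two $k\simeq L^\beta$, and $k'=\lfloor L/4\rfloor$.

The waves that reach $k'$ from sources deeper than $k$ are bounded by Eq. (12). The others cross the band $[k,2k)$ and belong to avalanches with $\ell\ge k'$. We apply Eq. (15) to them, with $w\simeq\sqrt kL^{-\epsilon}$, and obtain

$$\langle m_{k'}\rangle\le L^{5\epsilon}\left(L^{-1/2-(1-\beta)(\alpha-1/2)}+L^{-\alpha\beta}+L^{-1}\right).$$

For small $\epsilon$ this contradicts Eq. (3). Hence $\alpha=1/2$, and Eq. (2) gives $\theta=1/2$.

The results are compared with earlier values in Table I. In the multifractal notation of Ref. [9], where $\Pr(T\ge L^{\alpha_t})\sim L^{\phi_t(\alpha_t)}$, Eq. (1) states that any limiting spectrum obeys $\phi_t(\alpha_t)\le-\alpha_t/2$. The area of an avalanche is at most $s$ and its mass is $2s$, so the size bound applies to both $\tau_s$ and the mass exponent $\tau_n$.

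**Table I.** Avalanche exponents. In the last column, $z=1$ follows from Eq. (2) whenever a length exponent $\alpha\le1$ exists.

| | Simulation, $p=0.4$ [9] | PC, as in [9] | Sticky grains [5] | DR [2] | Present, all $p>0$ |
|---|---|---|---|---|---|
| $\theta$ | 0.25 | 2/7 | 0.472 | 1/2 | $\ge1/2$ |
| $z$ | 1.13 | 8/7 | 1 | 1 | 1 |
| $\tau_s-1$ | 0.21 | 2/9 | 0.321 | 1/3 | $\ge1/3$ |
| $\tau_n-1$ | 0.19 | — | 0.321 | 1/3 | $\ge1/3$ |

## V. Conclusions

We have shown that probabilistic toppling with an unlimited correlation time cannot lower the avalanche exponents below their DR values. This excludes both the PC class and the class of sticky grains, for every $p>0$. In the steady state the waves keep the exponent $1/2$ through $p^\star$, and simple scaling of avalanches admits no continuously varying length or duration exponent.

The results have three limitations.

1. They are asymptotic, with large logarithmic factors, and give no estimate of the crossover size.
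2. The matching lower bound is unconditional for waves, but for whole avalanches it requires Eq. (4). We have not excluded that long waves gather into rare, very large avalanches.
3. The proof uses periodic sides and two-grain topplings. It does not cover model B of Ref. [9], or the one-grain slope rule used in the simulations, most of which had open sides.

Apart from the boundary conditions, the small measured exponents must therefore be either finite-size effects or consequences of the one-grain rule. They cannot arise asymptotically from the critical height process to which they were attributed. Exact PC values are impossible even with the one-grain rule. Equation (17) remains valid for it and gives $\tau_s-1\ge\alpha/(1+\alpha)$, which for $\alpha=\theta z=16/49$ requires $\tau_s-1\ge16/65>2/9$.
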